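\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\RM}{\mathbb R}
\newcommand{\CM}{\mathbb C}
\newcommand{\ZM}{\mathbb Z}
\newcommand{\NM}{\mathbb N}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Ff}{\mathfrak F}
\newcommand{\Fb}{\mathcal F^1}
\newcommand{\Dd}{\mathcal D}
\newcommand{\Kk}{\mathcal K}
\newcommand{\Og}{\mathrm O}
\newcommand{\one}{\mathbf 1}
\newcommand{\SF}{\mathrm{Sf}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Dom}{\operatorname{Dom}}

\begin{document}

\title[Spectral flow for $G$-continuous paths]{Spectral flow for $G$-continuous paths of skew-adjoint Fredholm operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

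\begin{abstract}
The $\ZM_2$-valued spectral flow is extended to paths of real skew-adjoint Fredholm operators, bounded or not, for which only the inverse of a finite rank perturbation is locally continuous, and only in the weak operator topology. This condition is strictly weaker than Wahl continuity and allows the eigenvalues to jump. It is also necessary for the existence of the flow, in every topology for which invertibility is an open condition and finite rank perturbations act continuously. In the new topology the operators still classify $KO^{-1}$, the flow is an isomorphism on the fundamental group, and a Toeplitz index formula holds. The extension of the flow is also carried out with Clifford symmetries and on Hilbert $C^*$-modules.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to determine how much continuity a path of real skew-adjoint Fredholm operators needs in order to carry a $\ZM_2$-valued spectral flow. For norm continuous paths of bounded operators, such a flow was constructed by Carey, Phillips and Schulz-Baldes \cite{CPS}. They proved normalisation, concatenation and homotopy invariance, and showed that the flow is an isomorphism on the fundamental group. The answer found here is \emph{$G$-continuity}: locally in $t$ there is a finite rank operator $C$ such that $T_t+C$ is invertible and $t\mapsto(T_t+C)^{-1}$ is continuous in the weak operator topology. The name refers to $G$-convergence in homogenization theory \cite{Sp,Wau1}. The main results are as follows.

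\begin{itemize}
\item[(A)] The $\ZM_2$-valued spectral flow extends to all $G$-continuous paths of bounded or unbounded operators, with the three properties above (Theorem~\ref{theo-basic}).
\item[(B)] Consider any topology in which invertibility is an open condition and finite rank perturbations act continuously. A flow with these three properties exists \emph{if and only if} all continuous paths are $G$-continuous, and it is then unique (Theorem~\ref{theo-optimal}).
\item[(C)] Every compact $G$-continuous family can be deformed to a norm continuous family of bounded operators without changing any kernel dimension. The $G$-topology gives a classifying space for $KO^{-1}$, and the flow is an isomorphism on the fundamental group of each component (Theorems~\ref{theo-deform}, \ref{theo-class} and \ref{theo-iso}).
\end{itemize}

Along a $G$-continuous path the eigenvalues and spectral projections near $0$ may be discontinuous, so the partition method of \cite{Ph,CPS} is not available. Instead, each operator is reduced to an orthogonal matrix. Section~\ref{sec-finite} treats paths of such matrices, Section~\ref{sec-prelim} constructs the reduction, and Sections~\ref{sec-def} and \ref{sec-opt} prove (A) and (B). An explicit right inverse of the reduction is given in Section~\ref{sec-model} and leads to (C). Section~\ref{sec-index} extends the index formula of \cite{CPS}, Section~\ref{sec-ex} contains an example, and Section~\ref{sec-mod} adds Clifford symmetries and $C^*$-algebra coefficients.

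Let us compare this with earlier work. The homotopy type of the bounded operators in the norm topology is due to Atiyah and Singer \cite{AS}. The flow of \cite{CPS} was extended to Clifford symmetries and unbounded operators in \cite{BCLR}, and the case of odd-dimensional kernels was developed by Doll \cite{Do}. For self-adjoint operators, norm continuity was relaxed to gap continuity in \cite{BLP,Jo,Pr}, and further by Wahl \cite{Wa}. The most general real result known to us is that of Bourne, Carey, van den Dungen and Rennie \cite{BCDR}, who treat Wahl continuous paths on Hilbert $C^*$-modules. They show that Wahl continuity is equivalent to the family being a single regular Fredholm operator on the module of continuous sections, and for this reason describe the Wahl topology as the weakest one allowing a spectral flow. The present results show that the flow itself survives beyond that class, and locate the actual threshold.

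Several tools are borrowed. The orthogonal matrix used below is a zero energy reflection matrix, as employed in the classification of pumps \cite{MMB}. It can also be viewed as a symplectic reduction of the graph, compare \cite{Ci}. The axiomatic point of view follows \cite{Les,BCLR}, and the rescaling in Section~\ref{sec-model} adapts a device of Dixmier and Douady \cite{DD}. Necessity in (B) is proved only for the $\ZM_2$-valued flow on operators with even-dimensional kernel, which is the component containing the invertible operators.

\section{$\ZM_2$-valued flow for paths of orthogonal matrices}
\label{sec-finite}

As a motivation, let $\sigma=\binom{0\;-1}{1\;\;\;0}$ and consider the paths $(2t-1)\sigma$ and $|2t-1|\sigma$ from \cite{CPS}, which have flow $1$ and $0$ respectively. Their Cayley transforms $\one-2(T_t+\one)^{-1}$ are rotations which reach $-\one$ at $t=\frac12$. The first passes through $-\one$, while the second turns back. This difference can be detected by the fundamental group of the orthogonal group.

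Let $E$ be a finite dimensional real Hilbert space and
$$
\Og_+(E)\;=\;\{R\in\Og(E)\;|\;\one+R\text{ is invertible}\}\;.
$$
The map $Y\mapsto(\one-Y)(\one+Y)^{-1}$ is a homeomorphism from the skew-adjoint matrices onto $\Og_+(E)$, so this set is contractible. Recall also that $\det R=(-1)^{\dim\Ker(\one+R)}$, and that both components of $\Og=\varinjlim\Og(n)$ have fundamental group $\ZM_2=\{0,1\}$.

\begin{definition}
For a loop $R_t$ in $\Og(E)$, let $w(R_t)\in\ZM_2$ be its class in $\Og$. For a path with end points in $\Og_+(E)$, let $w(R_t)$ be the class of the loop obtained by closing the path inside $\Og_+(E)$.
\end{definition}

\begin{lemma}
\label{lem-w}
The number $w$ is invariant under homotopies of loops, under homotopies of paths whose end points stay in $\Og_+(E)$, and under conjugation by a fixed orthogonal matrix. It is additive under concatenation and direct sums, and it vanishes on paths in $\Og_+(E)$. For $R_t=e^{\theta_t\sigma}$ it is the parity of the number of odd multiples of $\pi$ between $\theta_0$ and $\theta_1$.
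\end{lemma}

\begin{proof}
As $\Og_+(E)$ is contractible, the closing path is unique up to homotopy. The claims then reduce to standard facts on loops: the block sum induces the addition in $\pi_1(\Og)$, conjugation induces an automorphism of $\ZM_2$, and the full rotation of a plane is a generator.
\end{proof}

\section{Preliminaries on the $G$-topology}
\label{sec-prelim}

Let $\Hh$ be a separable real Hilbert space, of infinite dimension from Section~\ref{sec-opt} on. The set of all skew-adjoint Fredholm operators on $\Hh$, bounded or not, is denoted by $\Ff$. The bounded ones with the norm topology form the space $\Fb$. An operator is called invertible if it has a bounded inverse. The letters $\alpha,\beta$ denote linear maps from finite dimensional Hilbert spaces into $\Hh$.

\begin{lemma}
\label{lem-Wood}
Let $L$ be invertible with inverse $G$, and let $\alpha,\beta:E\to\Hh$. Then $\beta^*$ maps $\Ker(L+\alpha\beta^*)$ isomorphically onto $\Ker(\one+\beta^*G\alpha)$. The operator $L+\alpha\beta^*$ is invertible if and only if $\one+\beta^*G\alpha$ is, and in that case
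\begin{equation}
\label{eq-Wood}
(L+\alpha\beta^*)^{-1}\;=\;G-G\alpha(\one+\beta^*G\alpha)^{-1}\beta^*G\;.
\end{equation}
\end{lemma}

\begin{proof}
Write $L+\alpha\beta^*=L(\one+G\alpha\beta^*)$ and use the usual relation between $\one+XY$ and $\one+YX$.
\end{proof}

\begin{definition}
\label{def-G}
The $G$-topology is the coarsest topology on $\Ff$ such that, for each finite rank operator $C$, the set $\{T\,|\,T+C\text{ is invertible}\}$ is open and $T\mapsto(T+C)^{-1}$ is continuous on it for the weak operator topology.
\end{definition}

Here $C$ need not be skew-adjoint. Each matrix element of \eqref{eq-Wood} is a rational function of finitely many matrix elements of $G$, and this has two consequences. First, continuity of a family $T_x$ at $x_0$ needs to be checked only for \emph{one} $C$ with $T_{x_0}+C$ invertible. Second, if $C$ runs through a finite dimensional space of finite rank operators, then $(T+C)^{-1}$ exists on an open set of pairs $(T,C)$ and is jointly weakly continuous there. In particular, $(T,K)\mapsto T+K$ is continuous for skew-adjoint $K$ in such a space.

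Let us set
$$
\Ff_\alpha\;=\;\{T\in\Ff\;|\;T+\alpha\alpha^*\text{ is invertible}\}\;,
$$
and write $(\alpha,\beta)$ for the map $e\oplus f\mapsto\alpha e+\beta f$.

\begin{lemma}
\label{lem-est}
One has $T\in\Ff_\alpha$ if and only if, for some $c>0$,
\begin{equation}
\label{eq-est}
\|Tu\|+\|\alpha^*u\|\;\geq\;c\,\|u\|\;,\qquad u\in\Dom(T)\;.
\end{equation}
Hence $\Ff_\alpha\subset\Ff_{(\alpha,\beta)}$. Every compact subset of $\Ff$ lies in some $\Ff_\alpha$, where $\alpha$ can be chosen as the inclusion $\iota_n$ of the span of the first $n$ vectors of a given orthonormal basis.
\end{lemma}

\begin{proof}
Invertibility clearly implies \eqref{eq-est}. Conversely, let $f=(\pm T+\alpha\alpha^*)u$. Skew-adjointness gives $\|\alpha^*u\|^2\leq\|u\|\|f\|$, so \eqref{eq-est} yields
$$
c\,\|u\|\;\leq\;\|f\|+(1+\|\alpha\|)\,\|u\|^{1/2}\|f\|^{1/2}\;.
$$
Thus $T+\alpha\alpha^*$ and its adjoint are bounded below, and so they are invertible. For Fredholm $T$, the estimate \eqref{eq-est} holds as soon as $\alpha^*$ is injective on $\Ker(T)$. The increasing open sets $\Ff_{\iota_n}$ therefore cover $\Ff$.
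\end{proof}

For $\alpha:E\to\Hh$ and $T\in\Ff_\alpha$, the \emph{reduction} of $T$ is the operator on $E$ given by
$$
R_\alpha(T)\;=\;\one-2\,\alpha^*(T+\alpha\alpha^*)^{-1}\alpha\;.
$$

\begin{prop}
\label{prop-red}
The reduction is a continuous map $R_\alpha:\Ff_\alpha\to\Og(E)$ with the following properties.
\begin{itemize}
\item[(i)] $\Ker(T)\cong\Ker(\one+R_\alpha(T))$, and $T$ is invertible if and only if $\one+R_\alpha(T)$ is. In that case $R_\alpha(T)=(\one-Y)(\one+Y)^{-1}$ with $Y=\alpha^*T^{-1}\alpha$.
\item[(ii)] The map $(T,s)\in\Ff_\alpha\times[0,1]\mapsto R_{(\alpha,s\beta)}(T)$ is a homotopy from $R_\alpha\oplus\one$ to $R_{(\alpha,\beta)}$.
\end{itemize}
\end{prop}

\begin{proof}
The operator $G=(T+\alpha\alpha^*)^{-1}$ has adjoint $(-T+\alpha\alpha^*)^{-1}$, so that
\begin{equation}
\label{eq-GG}
G+G^*\;=\;2\,G^*\alpha\alpha^*G\;=\;2\,G\alpha\alpha^*G^*\;.
\end{equation}
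Hence $g=\alpha^*G\alpha$ satisfies $g+g^*=2g^*g=2gg^*$, which says that $R=\one-2g$ is orthogonal. Continuity holds by Definition~\ref{def-G}. For (i), apply Lemma~\ref{lem-Wood} to $L=T+\alpha\alpha^*$ with perturbation $-\alpha\alpha^*$, noting that $\one-g=\frac12(\one+R)$. For invertible $T$, the same lemma with $L=T$ gives $g=Y(\one+Y)^{-1}$. Item (ii) follows from Lemma~\ref{lem-est} and the joint continuity noted above.
\end{proof}

A family $T_x$ over a compact space is Wahl continuous \cite{Wa,BCDR} if two conditions hold. The resolvents $(T_x\pm\one)^{-1}$ are strongly continuous, and $\varphi(\imath T_x)$ is a norm continuous family of compact operators for some even $\varphi\in C_c(\RM)$ with $\varphi\geq0$ and $\varphi(0)>0$. Norm continuous and gap continuous families in $\Ff$ are of this type.

\begin{prop}
\label{prop-Wahl}
Wahl continuous families are $G$-continuous.
\end{prop}

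\begin{proof}
Set $\varphi_x=\varphi(\imath T_x)$. Then $G_x=(T_x+\varphi_x)^{-1}$ is a fixed $C_0$-function of $\imath T_x$, hence uniformly bounded and strongly continuous. For $C$ of finite rank,
$$
T_x+C\;=\;(T_x+\varphi_x)\big(\one+G_x(C-\varphi_x)\big)\;.
$$
The last factor is norm continuous, because $C-\varphi_x$ is a norm continuous family of compact operators. Thus $T_x+C$ is invertible on an open set, and its inverse is strongly continuous there.
\end{proof}

The converse fails, see Section~\ref{sec-ex}. It matters that Definition~\ref{def-G} concerns the spectral parameter $0$. Weak convergence of $(T+\one)^{-1}$ would already imply strong convergence, since $\|(T+\one)^{-1}u\|^2=\langle u,(T+\one)^{-1}u\rangle$.

\section{Definition and basic properties of the $\ZM_2$-valued spectral flow}
\label{sec-def}

\begin{definition}
Let $t\in[0,1]\mapsto T_t\in\Ff$ be a $G$-continuous path which is closed or has invertible end points. Choose $\alpha$ with $T_t\in\Ff_\alpha$ for all $t$, and set
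$$
\SF_2(t\mapsto T_t)\;=\;w\big(R_\alpha(T_t)\big)\;\in\;\ZM_2\;.
$$
\end{definition}

For orthonormal vectors $u,v$ let $\sigma_{u,v}=v\langle u,\cdot\rangle-u\langle v,\cdot\rangle$. If $T\in\Ff$ is invertible and $b=\langle v,T^{-1}u\rangle$, then by Lemma~\ref{lem-Wood} the operator $T+\kappa\sigma_{u,v}$ is invertible if and only if $\kappa b\neq1$.

\begin{theorem}
\label{theo-basic}
The flow $\SF_2$ does not depend on $\alpha$, is additive under direct sums, and has the following properties.
\begin{itemize}
\item[(i)] {\rm Normalisation:} it vanishes on paths of invertible operators, and for $T,u,v,b$ as above
\begin{equation}
\label{eq-norm}
\SF_2(t\in[0,1]\mapsto T+t\kappa\sigma_{u,v})\;=\;
\begin{cases}0\;,&\kappa b<1\;,\\ 1\;,&\kappa b>1\;.\end{cases}
\end{equation}
\item[(ii)] {\rm Concatenation:} it is additive when paths are concatenated.
\item[(iii)] {\rm Homotopy invariance:} it is constant along $G$-continuous homotopies of loops, and of paths whose end points remain invertible.
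\end{itemize}
\end{theorem}

\begin{proof}
Let $\alpha$ and $\beta$ be two possible choices. Proposition~\ref{prop-red} and Lemma~\ref{lem-w} give
$$
w(R_\alpha(T_t))\;=\;w(R_\alpha(T_t)\oplus\one)\;=\;w(R_{(\alpha,\beta)}(T_t))\;,
$$
and by symmetry this equals $w(R_\beta(T_t))$. By Lemma~\ref{lem-est}, one $\alpha$ serves for a whole concatenation or homotopy. Moreover $R_{\alpha\oplus\alpha'}(T\oplus T')=R_\alpha(T)\oplus R_{\alpha'}(T')$. Therefore everything except \eqref{eq-norm} follows from Lemma~\ref{lem-w}.

For \eqref{eq-norm}, let $\alpha:\RM^2\to\Hh$ send the standard basis to $u,v$. Then $\sigma_{u,v}=\alpha\sigma\alpha^*$ and $\alpha^*T^{-1}\alpha=b\sigma$. Identifying $\sigma$ with $\imath$, Lemma~\ref{lem-Wood} shows that the path lies in $\Ff_\alpha$ and has reduction $\overline{z_t}/z_t$, where $z_t=1-t\kappa b+\imath b$. If $b=0$, this is constant. Otherwise $z_t$ moves along a horizontal line missing the origin, and crosses the imaginary axis exactly when $\kappa b>1$. The last claim of Lemma~\ref{lem-w} now applies.
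\end{proof}

\noindent{\bf Remark.} End points with one-dimensional kernels, as considered in \cite{CPS,Do}, can be included once unit vectors $v_0,v_1$ in these kernels are chosen. With $v_t=(1-t)v_0+tv_1$, the path $\binom{\;\;T_t\;\;\;v_t}{-v_t^*\;\;0}$ on $\Hh\oplus\RM$ is $G$-continuous and has invertible end points, so Theorem~\ref{theo-basic} applies to it. \hfill$\diamond$

\section{Uniqueness of the flow and necessity of $G$-continuity}
\label{sec-opt}

Let $\Dd\subset\Ff$ be a set of operators with even-dimensional kernel which is stable under adding skew-adjoint finite rank operators. A topology $\tau$ on $\Dd$ is called \emph{admissible} if every $\tau$-continuous path $T_t$ satisfies:
\begin{itemize}
\item[(a)] the set of $t$ for which $T_t$ is invertible is open;
\item[(b)] $(t,K)\mapsto T_t+K$ is $\tau$-continuous when $K$ runs through any finite dimensional space of skew-adjoint finite rank operators.
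\end{itemize}
The norm, gap, Wahl and $G$-topologies are admissible (see \cite[Section 1]{Wa} for the Wahl topology). A \emph{$\ZM_2$-flow for $\tau$} is a $\ZM_2$-valued function on $\tau$-continuous paths with invertible end points which satisfies (i) and (ii) of Theorem~\ref{theo-basic} and is invariant under $\tau$-continuous homotopies with fixed end points.

\begin{theorem}
\label{theo-optimal}
An admissible topology $\tau$ has a $\ZM_2$-flow if and only if every $\tau$-continuous path is $G$-continuous. In that case the flow is unique and equal to $\SF_2$.
\end{theorem}

\begin{proof}
Suppose that all $\tau$-continuous paths are $G$-continuous. A convergent sequence in $[0,1]^2$ can be joined up to a continuous path, so $\tau$-continuous homotopies are $G$-continuous as well. Hence $\SF_2$ is a $\ZM_2$-flow for $\tau$.

Conversely, let $\mu$ be a $\ZM_2$-flow for $\tau$, let $T_t$ be $\tau$-continuous, and fix $t_0$. Adding to the whole path a complex structure on $\Ker(T_{t_0})$, we may assume that $T_{t_0}$ is invertible. By (a), $T_t$ is then invertible near $t_0$. For orthonormal $u,v$ set $b(t)=\langle v,T_t^{-1}u\rangle$, and let $\kappa b(t_0)\neq1$. By (a) and (b), both $T_t$ and $T_t+\kappa\sigma_{u,v}$ are invertible for $t$ in an interval around $t_0$. For such $t$ consider the rectangle
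$$
(t',s)\;\mapsto\;T_{t'}+s\kappa\sigma_{u,v}\;,\qquad t'\text{ between }t_0\text{ and }t\,,\quad s\in[0,1]\;.
$$
Its sides $s=0$ and $s=1$ consist of invertible operators, so $\mu$ takes the same value on the other two sides. By \eqref{eq-norm}, the numbers $\kappa b(t)-1$ and $\kappa b(t_0)-1$ have the same sign. Taking $\kappa=1/c$, we see that for every $c\notin\{0,b(t_0)\}$, the value $b(t)$ lies on the same side of $c$ as $b(t_0)$ when $t$ is near $t_0$. Thus $b$ is continuous at $t_0$. As $T_t^{-1}$ is skew-adjoint, each of its matrix elements is a constant multiple of such a function $b$. Hence the path is $G$-continuous at $t_0$.

It remains to show $\mu=\SF_2$. Given a path with invertible end points, use (a), (b) and compactness to choose a partition $0=t_0<\dots<t_N=1$ and skew-adjoint finite rank operators $K_j$ with $T_t+K_j$ invertible on $[t_{j-1},t_j]$. Set $K_0=K_{N+1}=0$. By (b), the path is homotopic to the concatenation of these invertible paths with the segments from $T_{t_j}+K_j$ to $T_{t_j}+K_{j+1}$. It is therefore enough to treat a segment from an invertible $T$ to an invertible $T+K$.

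Write $K=\sum_{i=1}^l\kappa_i\sigma_{u_i,v_i}$, and let $\Kk$ be the space of skew-adjoint operators on the span of the $u_i,v_i$. By Lemma~\ref{lem-Wood}, the non-invertible elements of $T+\Kk$ form the zero set of a non-zero polynomial. So there are arbitrarily small $K'\in\Kk$ for which all the operators
$$
T+K'+\sum_{i\leq j}\kappa_i\sigma_{u_i,v_i}\;,\qquad 0\leq j\leq l\;,
$$
are invertible. Inside $T+\Kk$, the segment is homotopic to the polygon from $T$ through these vertices to $T+K$. For small $K'$ the first and last edges consist of invertible operators, and the other edges are of the form \eqref{eq-norm}. Hence $\mu$ and $\SF_2$ agree on every edge.
\end{proof}

\begin{corollary}
On norm continuous paths in $\Fb$ with invertible end points, $\SF_2$ is the flow of \cite{CPS}.
\end{corollary}

\begin{proof}
That flow vanishes on invertible paths by its definition. It satisfies concatenation and homotopy invariance, and counts the crossings of an analytic path modulo $2$ \cite[Theorems 4.2--4.4]{CPS}. The path in \eqref{eq-norm} has no crossing for $\kappa b<1$ and one simple crossing for $\kappa b>1$. So Theorem~\ref{theo-optimal} applies.
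\end{proof}

\section{Deformation to norm continuous families}
\label{sec-model}

Let us first construct an operator with prescribed reduction, in the form of a flat band edge Hamiltonian. For $R\in\Og(E)$ let $h=\frac12(R+R^*)$, with positive and negative parts $h_\pm\geq0$, and set
$$
m\;=\;\tfrac12(R-R^*)(\one+|h|)^{-1}\;,\qquad c_\pm\;=\;(2h_\pm)^{1/2}(\one+|h|)^{-1/2}\;.
$$
These operators commute, and they satisfy $c_+c_-=0$ and $-m^2+c_+^2+c_-^2=\one$. Let $S$ be the unilateral shift on $\ell^2(\NM)$, with $S^*\delta_0=0$. On $\Hh_E=(\ell^2(\NM)\otimes E)^{\oplus2}$ define
$$
M(R)\;=\;\begin{pmatrix}\one\otimes m&a\\-a^*&-\one\otimes m\end{pmatrix}\;,\qquad a\;=\;\one\otimes c_++S\otimes c_-\;,
$$
and let $\iota:E\to\Hh_E$ be given by $\iota e=(\delta_0\otimes e,0)$.

\begin{prop}
\label{prop-model}
$M(R)$ is a bounded skew-adjoint Fredholm operator, norm continuous in $R$. It lies in $\Ff_\iota$, and $R_\iota(M(R))=R$.
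\end{prop}

\begin{proof}
Continuity and skew-adjointness are clear. Multiplying out gives
\begin{equation}
\label{eq-M2}
M(R)^2\;=\;-\one+\iota\,c_-^2\,\iota^*\;,
\end{equation}
so $M(R)$ is Fredholm. By complexification and the functional calculus of $R$, the other claims need only be checked for a scalar $R=e^{\imath\theta}$.

If $\cos\theta\geq0$, then $c_-=0$ and $m=\imath\tan\frac\theta2$. Thus $M(R)^{-1}=-M(R)$ and $\iota^*M(R)^{-1}\iota=-m$. By Proposition~\ref{prop-red}(i), the reduction is $(1+m)/(1-m)=e^{\imath\theta}$.

If $\cos\theta\leq0$, then $c_+=0$ and $m=\imath\cot\frac\theta2$. The range of $\iota$ reduces $M(R)$, which acts as $m$ on it and is invertible on its complement by \eqref{eq-M2}. The reduction is $1-2/(m+1)=e^{\imath\theta}$.
\end{proof}

The next lemma shows that two operators with the same reduction cancel each other.

\begin{lemma}
\label{lem-couple}
Let $\alpha:E\to\Hh$ and $\beta:E\to\Hh'$. Suppose that $T\in\Ff_\alpha$ and $T'\in\Ff_\beta$ satisfy $R_\alpha(T)=R_\beta(T')=R$. Then
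$$
\begin{pmatrix}T&s\,\alpha\beta^*\\-s\,\beta\alpha^*&-T'\end{pmatrix}
$$
is invertible for all $s>0$.
\end{lemma}

\begin{proof}
This operator is obtained from $(T+\alpha\alpha^*)\oplus(-T'-\beta\beta^*)$ by adding $(\alpha\oplus\beta)\binom{-1\;\;s}{-s\;\;1}(\alpha\oplus\beta)^*$. Put $g=\frac12(\one-R)$. By Lemma~\ref{lem-Wood} it suffices to invert
$$
\begin{pmatrix}\one-g&sg\\sg&\one-g\end{pmatrix}\;\cong\;(\one-g+sg)\oplus(\one-g-sg)\;.
$$
Now $2(\one-g\pm sg)=(1\pm s)\one+(1\mp s)R$, which is invertible because $|1+s|\neq|1-s|$.
\end{proof}

From now on let $E\neq0$ be a finite dimensional subspace of $\Hh$, with orthogonal projection $P$. Identify $\Hh$ with $\Hh_E$ in such a way that $\iota$ becomes the inclusion of $E$.

\begin{theorem}
\label{theo-deform}
Let $X$ be compact and $T:X\to\Ff_\iota$ be $G$-continuous. Then there is a $G$-continuous homotopy $T^s:X\to\Ff_\iota$ from $T^0=T$ to the norm continuous family $T^1=M(R_\iota(T))$ such that $R_\iota(T^s)=R_\iota(T)$ for all $s$, and $T^s$ is bounded for $s>0$. In particular, kernel dimensions do not depend on $s$.
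\end{theorem}

\begin{proof}
The proof has three steps: a parametrisation of the inverses, a linear homotopy of the parameters, and a correction which restores invertibility.

Write $G=(T+P)^{-1}$ in blocks with respect to $E\oplus E^\perp$. The identity $G+G^*=2G^*PG$ from \eqref{eq-GG} holds if and only if
\begin{equation}
\label{eq-RBD}
G\;=\;G(R,B,D)\;=\;\begin{pmatrix}\frac12(\one-R)&B\\-B^*R&B^*B+D\end{pmatrix}
\end{equation}
with $R$ orthogonal, $B:E^\perp\to E$ bounded, and $D$ bounded and skew-adjoint. Conversely, if such a $G(R,B,D)$ is invertible, the identity shows that $G^{-1}-P$ is a bounded skew-adjoint operator in $\Ff_\iota$ with reduction $R$. As $E$ is finite dimensional, a weakly continuous $B$ is strongly continuous, and then $B^*B$ is weakly continuous. So $G$ is weakly continuous if and only if $R$, $B$ and $D$ are.

Let $(R,B_0,D_0)$ and $(R,B_1,D_1)$ be the parameters of $T_x$ and of $M(R_\iota(T_x))$, with $x$ suppressed in the notation. They are weakly continuous on $X$, hence uniformly bounded by the Banach--Steinhaus theorem. Set $B_s=(1-s)B_0+sB_1$ and $D_s=(1-s)D_0+sD_1$.

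Now identify $E^\perp$ with $L^2(0,1)$. For $0<r\leq\frac14$, let $Q_r$ be the projection onto $L^2(r,1)$. The increasing affine bijections between intervals induce an isometry $Z_r$ of $L^2(0,1)$ onto $L^2(0,\frac r2)$, and a partial isometry $W_r$ with initial space $L^2(\frac r2,r)$ and range $L^2(r,1)$. Put $Q_0=\one$ and $Z_0=W_0=0$. Then $Q_r$, $Z_r^*$ and $W_r$ are strongly continuous on $[0,\frac14]$. With $r=s(1-s)$ define
\begin{align*}
\widetilde B_s&\;=\;B_sQ_r+B_1Z_r^*\;,\\
\widetilde D_s&\;=\;Q_rD_sQ_r+Z_rD_1Z_r^*+W_r-W_r^*\;,
\end{align*}
and $G^s=G(R,\widetilde B_s,\widetilde D_s)$. The uniform bounds and the strong continuity show that $G^s$ is weakly continuous in $(x,s)$. Moreover $G^0=(T+P)^{-1}$ and $G^1=(M(R)+P)^{-1}$.

For $0<s<1$, decompose $\Hh$ into the three summands $E\oplus L^2(0,\frac r2)$, $L^2(r,1)$ and $L^2(\frac r2,r)$. Since $\widetilde B_s$ vanishes on the last one,
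$$
G^s\;=\;\begin{pmatrix}(\one\oplus Z_r)\,G^1(\one\oplus Z_r)^*&*&0\\ {*}&*&W_r\\0&-W_r^*&0\end{pmatrix}\;.
$$
The upper left entry is invertible because $M(R)$ is bounded, and $W_r$ is unitary between the last two summands. Hence $G^s$ is invertible: one solves the third row, then the first, and then the second. So $T^s=(G^s)^{-1}-P$ has the required properties.
\end{proof}

\section{The isomorphism on the fundamental group}
\label{sec-iso}

Let $X$ be a compact Hausdorff space, and let $[X,\,\cdot\,]$ denote free homotopy classes. By Lemma~\ref{lem-est} and Proposition~\ref{prop-red}(ii), the reductions $R_{\iota_n}$ for large $n$ define a map from $[X,\Ff]$ to $\varinjlim[X,\Og(n)]=KO^{-1}(X)$.

\begin{theorem}
\label{theo-class}
Both maps in
$$
[X,\Fb]\;\longrightarrow\;[X,\Ff]\;\longrightarrow\;KO^{-1}(X)
$$
are bijections. The same is true if $\Ff$ is replaced by its subspace of bounded operators with the $G$-topology.
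\end{theorem}

\begin{proof}
The second map is onto by Proposition~\ref{prop-model}. If $T$ and $T'$ have the same image, then $R_{\iota_n}(T)$ and $R_{\iota_n}(T')$ are homotopic for large $n$. So $M(R_{\iota_n}(T))$ and $M(R_{\iota_n}(T'))$ are homotopic in norm, and Theorem~\ref{theo-deform} shows that $T$ and $T'$ are $G$-homotopic. That theorem also shows that the first map is onto.

For injectivity of the first map, recall from \cite{AS} and Kuiper's theorem that the direct sum makes $[X,\Fb]$ an abelian group in which invertible families represent zero. Let $T$ be norm continuous and $M=M(R_{\iota_n}(T))$. Lemma~\ref{lem-couple}, applied to the pairs $(T,M)$ and $(M,M)$, gives $[T]+[-M]=0=[M]+[-M]$. Hence $[T]=[M]$ in $[X,\Fb]$, and this class depends only on the image of $T$ in $KO^{-1}(X)$. If the given families are bounded, so are all the homotopies used here, which proves the last claim.
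\end{proof}

\begin{theorem}
\label{theo-iso}
In the $G$-topology, $\Ff$ has two path components, distinguished by the parity of the kernel dimension. On each of them $\SF_2$ induces an isomorphism of the fundamental group onto $\ZM_2$. The same holds for the subspace of bounded operators.
\end{theorem}

\begin{proof}
The first claim is Theorem~\ref{theo-class} for a point, because $\det R_\alpha(T)=(-1)^{\dim\Ker(T)}$. For the circle, that theorem shows that each component contains exactly two free homotopy classes of loops, distinguished by $\SF_2$. Thus the homomorphism $\SF_2$ is onto. A based loop in its kernel is freely null-homotopic, hence trivial in the fundamental group.
\end{proof}

\section{An index formula}
\label{sec-index}

Let $J$ be a complex structure on $\Hh$, that is, a skew-adjoint orthogonal operator. Let $P_J$ be its spectral projection for the eigenvalue $\imath$ on the complexification, and let $O$ be an orthogonal operator.

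\begin{theorem}
\label{theo-index}
Let $T_t$ be a $G$-continuous path from $J$ to $OJO^*$. Suppose that there are a complex structure $I$, a compact operator $k$ and $c>0$ such that
\begin{equation}
\label{eq-Gard}
\langle Iu,T_tu\rangle\;\geq\;c\,\|u\|^2-\langle u,ku\rangle\;,\qquad t\in[0,1]\,,\;u\in\Dom(T_t)\;.
\end{equation}
Then, with $P_JOP_J$ regarded as an operator on the range of $P_J$,
$$
\SF_2(t\mapsto T_t)\;=\;\dim_\CM\Ker(P_JOP_J)\mod2\;.
$$
\end{theorem}

If $[J,O]$ is compact, the straight line satisfies \eqref{eq-Gard} with $I=J$, so this contains \cite[Theorem 8.1]{CPS}. The computation for the straight line in the proof below is known \cite{CPS,BCLR}.

\begin{proof}
Choose a finite rank projection $\Pi$ commuting with $I$ such that $\|k-\Pi k\Pi\|\leq\frac c2$, and set $K=\|k\|\,I\Pi$. Then $\langle Iu,(T_t+K)u\rangle\geq\frac c2\|u\|^2$, so the skew-adjoint operator $T_t+K$ is invertible. Put $J'=OJO^*$ and $L_t=(1-t)J+tJ'$. By convexity $L_t$ also satisfies \eqref{eq-Gard}, so $L_t+K$ is invertible and $L_t$ is Fredholm. By Theorem~\ref{theo-basic}, the flows of $T_t$ and of $L_t$ both equal the sum of the flows along the segments from $J$ to $J+K$ and from $J'+K$ to $J'$.

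The finite dimensional space $N=\Ker(J+J')$ reduces $J$ and $J'$, since $J(J+J')=(J+J')J'$. The identity
$$
L_t^*L_t\;=\;(1-2t)^2\,\one+t(1-t)(J+J')^*(J+J')
$$
shows that $L_t$ is invertible on $N^\perp$. On $N$ one has $L_t=(1-2t)J$, so the flow is $\frac12\dim N$ modulo $2$ by \eqref{eq-norm}. Finally, $\Ker(P_JOP_J)$ consists of the vectors with $Ju=\imath u$ and $O^*JOu=-\imath u$. This is the $\imath$-eigenspace of $J$ in the complexification of $\Ker(J+O^*JO)=O^*N$, and it has complex dimension $\frac12\dim N$.
\end{proof}

\section{An example from homogenization}
\label{sec-ex}

Let $\Hh=L^2((0,1),\RM^2)$, let $\sigma$ act pointwise, and let $\Pi$ be the projection onto the constant functions. Let $\rho$ be the $1$-periodic function equal to $1$ on $[0,\frac12)$ and to $3$ on $[\frac12,1)$. Set $\rho_\epsilon(x)=\rho(x/\epsilon)$ for $\epsilon>0$, and let $\rho_0=\frac32$ be the harmonic mean. Consider
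$$
T_{\epsilon,\lambda}\;=\;\rho_\epsilon\,\sigma-\lambda\,\Pi\sigma\;,\qquad\epsilon\in[0,1]\,,\;\lambda\in\RM\;.
$$
Since $1/\rho_\epsilon$ tends weakly to $1/\rho_0$, this family is $G$-continuous. It is uniformly bounded but not strongly continuous at $\epsilon=0$, because $\rho_\epsilon$ tends weakly to $2$. So it is not Wahl continuous there.

By \eqref{eq-norm}, the flow at fixed $\epsilon$ from $0$ to $\lambda$ is $1$ if $\lambda\int_0^1\rho_\epsilon^{-1}>1$, and $0$ if this number is less than $1$. The integral equals $\frac23$ for $\epsilon=0$ and for $\epsilon=\frac1n$. Comparing with the path at fixed $\epsilon=\frac12$, homotopy invariance gives
$$
\SF_2\big(\lambda\in[1,2]\mapsto T_{|\lambda-\frac32|,\lambda}\big)\;=\;1\;.
$$
This path fails to be Wahl continuous at $\lambda=\frac32$, which is a point where it has a kernel.

The small eigenvalues of the family are discontinuous. For $\epsilon=\frac1n$ and $\lambda\in[1,2]$ they are $\pm\imath\nu$, where $|\nu|<1$ solves $\lambda\int_0^1(\rho_\epsilon-\nu)^{-1}=1$. This gives
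$$
\nu\;=\;2-\tfrac\lambda2-\big(1+\tfrac{\lambda^2}4\big)^{1/2}\;,
$$
independently of $n$. For $\epsilon=0$ one has instead $\nu=\frac32-\lambda$, and the two values agree only at $\lambda=\frac32$. At that point the kernel is $\rho_\epsilon^{-1}\RM^2$, whose projection does not converge in norm. That weak convergence of inverses does not control the resolvents is familiar in homogenization \cite{Wau2}.

The example also shows that weak continuity of the operators themselves is the wrong condition. The weak limit of $T_{\epsilon,\lambda}$ as $\epsilon\to0$ is $2\sigma-\lambda\Pi\sigma$, whose flow along $\lambda\in[0,\frac74]$ is $0$. For all small $\epsilon>0$ the flow along this interval is $1$.

\section{Clifford symmetries and Hilbert $C^*$-modules}
\label{sec-mod}

Let $A$ be a $\sigma$-unital real $C^*$-algebra and $C\ell$ a real Clifford algebra. Let $\Hh$ be a countably generated Hilbert $A$-module on which $C\ell$ acts with unitary generators $\gamma_j$. Now $\Ff$ denotes the regular skew-adjoint Fredholm operators anticommuting with all $\gamma_j$. Definition~\ref{def-G} still makes sense. Finite rank operators are finite sums of operators $\xi\langle\eta,\cdot\rangle$, and weak continuity of $G$ means norm continuity of all $\langle\xi,G\eta\rangle\in A$.

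By a \emph{spectral flow} on a class of paths we mean a function with values in an abelian group, defined on the paths of the class with invertible end points, for all such modules. It is required to be invariant under unitary equivalence and under homotopies in the class with invertible end points, to be additive under direct sums, and to vanish on invertible paths. The flow of \cite{BCDR} is an example for Wahl continuous paths. One may restrict throughout to full modules with ample Clifford action, as is done there.

Let $V=C\ell$ be the left regular module, with the monomials as orthonormal basis. Its grading $\varepsilon$ is an orthogonal operator anticommuting with the $\gamma_j$.

\begin{theorem}
\label{theo-mod}
Every spectral flow $\mu$ on norm continuous paths of bounded operators extends uniquely to a spectral flow on $G$-continuous paths. The extension is additive under concatenation if $\mu$ is, and it agrees with any extension of $\mu$ to Wahl continuous paths. In particular, the flow of \cite{BCDR} extends to $G$-continuous paths.

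If $A$ is unital and $\Hh=\ell^2(\NM)\otimes V\otimes A$, then Theorem~\ref{theo-deform} holds for $E=V\otimes A^n$. For compact Hausdorff $X$, the reduction gives a bijection $[X,\Ff]\cong\varinjlim[X,\Og_n^\gamma]$, where $\Og_n^\gamma$ is the space of unitaries $R$ on $V\otimes A^n$ with $\gamma_jR\gamma_j^{-1}=R^*$ for all $j$.
\end{theorem}

\begin{proof}
Regard $\Hh$ as a module over $A^+$, which is $A$ if $A$ is unital and its unitization otherwise. Take $E=V\otimes(A^+)^n$, and use for the reduction only adjointable maps $\alpha:E\to\Hh$ intertwining the $\gamma_j$. The statements on invertibility and continuity in Section~\ref{sec-prelim}, Proposition~\ref{prop-model} and Lemma~\ref{lem-couple} rest on algebraic identities, norm estimates and continuous functional calculus, and so they remain valid. Only the existence of an $\alpha$ with \eqref{eq-est} needs another argument.

The bounded transform $F$ of $T$ satisfies $QF=\one-k$ for some adjointable $Q$ and compact $k$. Choose $k_0=\sum_{i=1}^n\xi_i\langle\eta_i,\cdot\rangle$ with $\|k-k_0\|\leq\frac12$. Then $\frac12\|u\|\leq\|Q\|\|Tu\|+\|k_0u\|$. So \eqref{eq-est} holds for the intertwiner defined by $\alpha(c\otimes e_i)=c\,\eta_i$, where $c\in V$ and $e_i$ is the standard basis of $(A^+)^n$. The open sets $\Ff_\alpha$ thus form a directed cover of $\Ff$, and each compact family lies in one of them.

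From $\gamma_jT\gamma_j^{-1}=-T$ one gets $\gamma_jG\gamma_j^{-1}=G^*$ and $\gamma_jR\gamma_j^{-1}=R^*$. Hence $m$ anticommutes and $c_\pm$ commute with $\gamma_j$. It follows that $M(R)$ anticommutes with the generators $\gamma_j\oplus(-\gamma_j)$ on $\Hh_E$. In the same way, the operator in Lemma~\ref{lem-couple} has the required symmetry once the generators on $\Hh'$ are replaced by their negatives. If $A$ is not unital, all operators are restricted to the submodule $\overline{\Hh_EA}$. There $M(R)$ is still Fredholm by \eqref{eq-M2}, because $R-\one$, and hence $c_-$, has entries in $A$.

For a $G$-continuous path $T$ in $\Ff_\alpha$ with invertible end points, set
$$
\widetilde\mu(T)\;=\;\mu\big(M(R_\alpha(T))\big)\;.
$$
One has $M(R\oplus R')\cong M(R)\oplus M(R')$, and $M(\one)$ is invertible. As in the proof of Theorem~\ref{theo-basic}, it follows that $\widetilde\mu$ is independent of $\alpha$ and inherits all the listed properties from $\mu$.

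Now let $\mu'$ be a spectral flow extending $\mu$ to one of the three classes of norm, Wahl or $G$-continuous paths, and let $T$ belong to that class. Put $M=M(R_\alpha(T))$. For the pairs $(T,M)$ and $(M,M)$, Lemma~\ref{lem-couple} provides homotopies $s\in[0,1]$ within the class which keep the end points invertible and end in invertible paths. Therefore
$$
\mu'(T)+\mu(-M)\;=\;0\;=\;\mu(M)+\mu(-M)\;,
$$
that is, $\mu'(T)=\widetilde\mu(T)$. For the first class this says that $\widetilde\mu$ extends $\mu$. For the other two it gives the stated uniqueness.

Finally, let $A$ be unital and $\Hh=\ell^2(\NM)\otimes V\otimes A$. The inclusions of $E=V\otimes A^n$ satisfy \eqref{eq-est} for large $n$, since the corresponding projections form an approximate unit for the compact operators. Using $\varepsilon$ one identifies $\Hh$ with $\Hh_E$, and $E^\perp$ is identified with $L^2(0,1)\otimes V\otimes A$. In \eqref{eq-RBD} the symmetry reads
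$$
\gamma_jB\gamma_j^{-1}\;=\;-R^*B\;,\qquad\gamma_jD\gamma_j^{-1}\;=\;-D\;.
$$
For fixed $R$ these conditions are linear. They are therefore satisfied by $\widetilde B_s$ and $\widetilde D_s$ if $W_r$ is replaced by $W_r\otimes\varepsilon$. The rest of the proof of Theorem~\ref{theo-deform} is unchanged, and the bijection follows as in the first paragraph of the proof of Theorem~\ref{theo-class}.
\end{proof}

\end{document}
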